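\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\Endproof}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A Short Proof of a Nishida--Smoller Type Theorem for One-dimensional
Viscous Gases with Temperature Dependent Transport Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Yang, Zhao and Zou proved that the one-dimensional compressible
Navier--Stokes equations with temperature dependent viscosity and heat
conductivity have global smooth solutions for large data when the adiabatic
exponent is close to one. We give a short proof of their theorem. The viscosity
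is frozen at its far field value in Kanel's identity, and the remainder is
treated as a force which is small in space-time $L^2$. The estimates then close
in $H^1$, and no bound on the time derivative of the temperature is needed to
close them. Only the $H^1$ norm of the data enters the condition on the
adiabatic exponent.\\

\noindent{\bf A.M.S. Mathematics Subject Classification:} 35Q35, 35B40, 76N10
\end{abstract}

\tableofcontents

\section{Introduction and main result}

In Lagrangian mass coordinates, a viscous and heat-conducting gas moving along a
line obeys the system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
v_t-u_x&=0,\\
u_t+p_x&=\left(\frac{\mu u_x}{v}\right)_x,\\
e_t+pu_x&=\frac{\mu u_x^2}{v}+\left(\frac{\kappa\theta_x}{v}\right)_x
\end{aligned}
\right.
\end{equation}
for the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$.
We take the gas to be ideal and polytropic. Its pressure $p$, internal energy
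$e$ and entropy $s$ are then given by
\begin{equation}\label{state}
p=\frac{R\theta}{v}=Av^{-\gamma}\exp\left(\frac{\gamma-1}{R}s\right),
\qquad e=\frac{R\theta}{\gamma-1},
\end{equation}
where $A,R>0$ and $\gamma>1$ are constants.

When \eqref{NS} is derived from the Boltzmann equation, the viscosity $\mu$ and
the heat conductivity $\kappa$ come out as functions of the temperature, cf.\
\cite{CC}. Accordingly, we suppose that
\begin{equation}\label{coef}
\mu=\mu(\theta)\ \text{ and }\ \kappa=\kappa(\theta)\
\text{ are smooth and positive on }(0,\infty).
\end{equation}
The initial condition is
\begin{equation}\label{data}
(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0),\qquad
(v_0,u_0,\theta_0)(x)\to(1,0,1)\quad\text{as }|x|\to\infty.
\end{equation}
Write $s_0$ for the initial entropy and $\bar s=\frac{R}{\gamma-1}\ln\frac RA$
for its limit at infinity. Put $U=(v-1,u,\theta-1)$, and let $X(T)$ be the class
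of triples $(v,u,\theta)$ with
\[
U\in C([0,T];H^3(\R)),\qquad (u_x,\theta_x)\in L^2(0,T;H^3(\R)),\qquad
\inf_{[0,T]\times\R}\min\{v,\theta\}>0.
\]

The following theorem is due to Liu, Yang, Zhao and Zou \cite{LYZZ}, with the
$H^3$ norm of the data in place of the $H^1$ norm in \eqref{hyp}. It is a
viscous counterpart of the result of Nishida and Smoller \cite{NS}.

\begin{Theorem}\label{main}
Assume \eqref{state} and \eqref{coef}, and fix constants
$0<\underline V_0<1<\overline V_0$ and
$0<\underline\Theta_0<1<\overline\Theta_0$. There is a continuous function
$\mathcal C$ on $[0,\infty)$, determined by $R,\mu,\kappa$ and these four
constants, with $\mathcal C(0)=0$ and $\mathcal C(N)>0$ for $N>0$, which has the
following property. Suppose that
\begin{itemize}
\item $(v_0-1,u_0,s_0-\bar s)\in H^3(\R)$, and
$\underline V_0\le v_0\le\overline V_0$,
$\underline\Theta_0\le\theta_0\le\overline\Theta_0$ on $\R$;
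\item for some number $N_0$,
\begin{equation}\label{hyp}
\|(v_0-1,u_0,s_0-\bar s)\|_{H^1(\R)}\le N_0,\qquad
(\gamma-1)\,\mathcal C(N_0)\le1.
\end{equation}
\end{itemize}
Then \eqref{NS}, \eqref{data} has exactly one global solution belonging to
$X(T)$ for every $T>0$. It satisfies
\begin{equation}\label{bounds}
\underline V\le v(t,x)\le\overline V,\qquad
\underline\Theta_0\le\theta(t,x)\le\overline\Theta_0
\qquad(t\ge0,\ x\in\R)
\end{equation}
and
\begin{equation}\label{decay}
\lim_{t\to\infty}\ \sup_{x\in\R}\,|(v-1,u,\theta-1)(t,x)|=0.
\end{equation}
The positive constants $\underline V,\overline V$ depend only on $N_0$, the four
constants above and $R,\mu,\kappa$.
\end{Theorem}

\begin{Remark} Two comments on the statement are in order.
\begin{itemize}
\item Choosing $N_0=\|(v_0-1,u_0,s_0-\bar s)\|_{H^3(\R)}$ gives all of
\cite[Theorem 1.1]{LYZZ}. Since $\mathcal C(0)=0$, this covers small data for
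any $\gamma>1$ as well as large data for $\gamma$ near $1$.
\item The $H^1$ bounds below are uniform in time, while the $H^3$ bound is not.
A uniform $H^3$ bound is obtained in the course of the proof in \cite{LYZZ}. It
is not part of the theorem, and we neither use nor reprove it.
\end{itemize}
\end{Remark}

We now explain the idea and its relation to earlier work. The main task is to
keep $v$ away from $0$ and $\infty$. For constant viscosity this can be done
with the representation formula of Kazhikhov and Shelukhin \cite{KS}, or with
Kanel's estimate of $v_x/v$ in $L^2$ \cite{Kanel}. The combination of Kanel's
method with the smallness of $\gamma-1$ goes back to Kawashima and Nishida
\cite{KN}, see also \cite{NYZ}. When $\mu$ depends on $\theta$, Kanel's identity
has been adapted in two ways.
\begin{itemize}
\item[(i).] One may use the equation
\[
\left(\frac{\mu v_x}{v}\right)_t=u_t+p_x
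+\frac{\mu'(\theta)}{v}(\theta_tv_x-u_x\theta_x).
\]
This is the route of \cite{LYZZ}. The term $\theta_tv_x$ is controlled there by
a pointwise bound on $\theta_t$, and hence on $\theta_{xx}$, so that uniform
estimates of orders zero to three have to be closed together. The same identity
is used in \cite{WZ,SZZ} for viscosities containing a small power
$\theta^\alpha$. Later Nishida--Smoller type results include \cite{WW} for
symmetric flows and \cite{WWZ} for a reacting gas, the latter under a condition
on the $H^2$ norm of the data.

\item[(ii).] One may first divide the momentum equation by $\mu$, which replaces
$\theta_tv_x$ by $u\theta_t$. In this way Wang and Zhang \cite{WaZh} recently
reached $H^1$ data in a different regime, namely $\mu=\tilde\mu\theta^\alpha$
and $\kappa=\tilde\kappa\theta^\beta$ with $\alpha$ small. Their argument keeps
$\theta_t$ among the a priori controlled quantities, and bounds $v$ through a
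representation formula. Among the works known to us, it is the closest to ours
in the norms that it uses.
\end{itemize}

Here the viscosity is never differentiated in time. With $\bar\mu=\mu(1)$, we
write the momentum equation as
\begin{equation}\label{frozen}
u_t+p_x=\bar\mu\left(\frac{u_x}{v}\right)_x+f,\qquad
f=\left(\frac{\mu(\theta)-\bar\mu}{v}\,u_x\right)_x.
\end{equation}
Kanel's estimate for constant viscosity tolerates a force with
$\sqrt v f\in L^2_{t,x}$. Although $f$ contains $u_{xx}$, no derivative is lost,
because the $H^1$ estimate of $u$ controls $u_{xx}$ in $L^2_{t,x}$. Moreover,
$f$ carries the factor $\mu(\theta)-\bar\mu$, which is $O(\sqrt{\gamma-1})$ in
$H^1$. So we assume a bound on $f$, run the classical first order estimates, and
recover a better bound. Freezing a coefficient is a standard device, and the
entropy estimate, Kanel's functional and the weight $(\gamma-1)^{-1/2}$ on
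$\theta-1$ all come from the works cited above. Our contribution is the
observation that \eqref{frozen} makes these tools sufficient. The only result
quoted without proof, apart from basic calculus in Sobolev spaces, is the
classical local existence theorem.

Section 2 collects three identities. Section 3 derives the energy estimates from
them, and Section 4 completes the proof of Theorem \ref{main}.

\vskip 2mm
\noindent{\bf Notations:} We put $\delta=\gamma-1$. The norms of $L^2(\R)$ and
$H^k(\R)$ are $\|\cdot\|$ and $\|\cdot\|_k$, and $\int$ without limits means
integration in $x$ over $\R$. We often use Sobolev's inequality
\begin{equation}\label{sob}
\|g\|_{L^\infty}^2\le\|g\|\,\|g_x\|\le\|g\|_1^2,\qquad g\in H^1(\R).
\end{equation}

\section{Preliminaries}

Let $(v,u,\theta)\in X(T)$ solve \eqref{NS}. The equations show that
$U_t\in C([0,T];H^1)\cap L^2(0,T;H^2)$ and $v_t\in L^2(0,T;H^3)$, which
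justifies the computations below.

First, let $\phi(y)=y-\ln y-1$. Multiply the three equations of \eqref{NS} by
$R(1-1/v)$, $u$ and $1-1/\theta$, add, and integrate. This gives the entropy
identity
\begin{equation}\label{id1}
\frac{d}{dt}\int\left(R\phi(v)+\frac{u^2}{2}+\frac R\delta\phi(\theta)\right)
+\int\left(\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\right)=0.
\end{equation}

Second, let $z=v_x/v$. Then $z_t=(u_x/v)_x$ and $p_x=R(\theta_x-\theta z)/v$, so
\eqref{frozen} reads
\[
\bar\mu z_t+\frac{R\theta z}{v}=u_t+\frac{R\theta_x}{v}-f.
\]
Multiply by $z$ and use $\int u_tz=\frac{d}{dt}\int uz+\int u_x^2/v$ to obtain
\begin{equation}\label{id2}
\frac{d}{dt}\int\left(\frac{\bar\mu z^2}{2}-uz\right)+\int\frac{R\theta z^2}{v}
=\int\frac{u_x^2}{v}+\int\frac{(R\theta_x-vf)z}{v}.
\end{equation}

Third, the equations for $u$ and $\theta$ share the form
\begin{equation}\label{par}
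\frac{h_t}{\varepsilon}=(ah_x)_x+G,\qquad
(h,\varepsilon,a,G)=\left(u,\,1,\,\frac\mu v,\,-p_x\right)\ \text{ or }\
\left(\theta,\,\frac\delta R,\,\frac\kappa v,\,\frac{\mu u_x^2}{v}-pu_x\right).
\end{equation}
For $k=1$ or $k=3$, apply $\partial_x^{k-1}$ and multiply by
$-\partial_x^{k+1}h$. For almost every $t$ we get
\begin{equation}\label{id3}
\frac1{2\varepsilon}\frac{d}{dt}\|\partial_x^kh\|^2+\int a\,(\partial_x^{k+1}h)^2
=-\int\Big(\partial_x^k(ah_x)-a\,\partial_x^{k+1}h+\partial_x^{k-1}G\Big)
\partial_x^{k+1}h.
\end{equation}

\section{Energy estimates}

With $w=(u,\theta)$, system \eqref{NS} has the form
\[
v_t=u_x,\qquad w_t-B(v,w)w_{xx}=F(v,w,v_x,w_x).
\]
Here $B={\rm diag}(\mu/v,\delta\kappa/(Rv))$ is positive definite, $B$ and $F$
are smooth for $v,\theta>0$, and $F$ vanishes when $(v_x,w_x)=0$. This is a
symmetric hyperbolic-parabolic system, and Kawashima's local theorem
\cite[Theorem 2.9]{Kaw}, see also \cite{Serre}, specializes to the following
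statement. No uniformity in $\gamma$ is required.

\begin{Lemma}[Local existence]\label{local}
Given $\gamma>1$ and $\Lambda\ge1$, there is $t_1>0$ such that \eqref{NS},
\eqref{data} has a solution in $X(t_1)$ whenever $\|U(0)\|_3\le\Lambda$ and
$v_0,\theta_0\ge\Lambda^{-1}$. For every $T>0$, a solution in $X(T)$ is
determined by its initial value.
\end{Lemma}

Now consider a solution in $X(T)$ whose data obey the pointwise bounds of
Theorem \ref{main}, and let $M>0$ be a number with
\begin{equation}\label{M}
\left\|\left(v_0-1,u_0,\frac{\theta_0-1}{\sqrt\delta}\right)\right\|_1\le M.
\end{equation}
We make the {\it a priori} assumption
\begin{equation}\label{H}
\sup_{0\le t\le T}\|\theta(t)-1\|_1\le\frac12,\qquad
\int_0^T\!\!\int vf^2\,dt\le M^2.
\end{equation}
Up to the end of Corollary \ref{close}, the letter $C\ge1$ denotes constants
depending only on $R,\mu,\kappa$, the four constants of Theorem \ref{main}, and
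$M$. They are nondecreasing in $M$ and {\it independent of $T$ and of
$\delta\in(0,\infty)$}. In particular, we may use $M\le C$.

By \eqref{sob} and \eqref{H}, we have $\frac12\le\theta\le\frac32$. Hence
$\mu,\kappa$, their reciprocals and their first derivatives in $\theta$ are
bounded by $C$, and $\phi(\theta)$ is comparable to $(\theta-1)^2$. Also,
$\phi(v_0)\le C(v_0-1)^2$. Integration of \eqref{id1} in time therefore gives
the first estimate.

\begin{Lemma}[Basic energy estimate]\label{basic}
Under \eqref{M} and \eqref{H}, for $0\le t\le T$,
\begin{equation}\label{e0}
\left\|\left(\sqrt{\phi(v)},u,\frac{\theta-1}{\sqrt\delta}\right)(t)\right\|^2
+\int_0^t\!\!\int\frac{u_x^2+\theta_x^2}{v}\,d\tau\le CM^2.
\end{equation}
\end{Lemma}

Next comes the specific volume. This is the only place where the assumption on
$f$ is used.

\begin{Lemma}\label{volume}
Under \eqref{M} and \eqref{H}, for $0\le t\le T$,
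\begin{equation}\label{ev}
C^{-1}\le v\le C,\qquad \|v(t)-1\|_1^2+\int_0^t\|U_x\|^2d\tau\le CM^2.
\end{equation}
\end{Lemma}

\Proof By Cauchy's inequality, the right-hand side of \eqref{id2} is at most
\[
\frac R4\int\frac{z^2}{v}+C\int\left(\frac{u_x^2+\theta_x^2}{v}+vf^2\right).
\]
The first term is absorbed on the left, since $\theta\ge\frac12$. The time
integral of the second is at most $CM^2$, by \eqref{e0} and \eqref{H}. Using
$|uz|\le\bar\mu z^2/4+u^2/\bar\mu$, $\|z(0)\|\le M/\underline V_0$ and
\eqref{e0} again, we find
\begin{equation}\label{ez}
\|z(t)\|^2+\int_0^t\!\!\int\frac{z^2}{v}\,d\tau\le CM^2.
\end{equation}
Following Kanel \cite{Kanel}, let $\Psi(v)=\int_1^v y^{-1}\sqrt{\phi(y)}\,dy$.
Since $\Psi(v)_x=\sqrt{\phi(v)}\,z$ and $v\to1$ as $x\to-\infty$,
\[
|\Psi(v(t,x))|\le\big\|\sqrt{\phi(v)}\big\|\,\|z\|\le CM^2.
\]
But $|\Psi(v)|\to\infty$ as $v\to0$ and as $v\to\infty$. Thus $C^{-1}\le v\le C$,
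and consequently $(v-1)^2\le C\phi(v)$. The rest of \eqref{ev} now follows from
\eqref{e0} and \eqref{ez}.\Endproof

One computation handles both $u_x$ and $\theta_x$.

\begin{Lemma}\label{first}
Under \eqref{M} and \eqref{H}, for $0\le t\le T$,
\begin{equation}\label{e1}
\left\|\left(v-1,u,\frac{\theta-1}{\sqrt\delta}\right)(t)\right\|_1^2
+\int_0^t\Big(\|v_x\|^2+\|(u_x,\theta_x)\|_1^2\Big)d\tau\le CM^2.
\end{equation}
\end{Lemma}

\Proof In both cases of \eqref{par}, \eqref{H} and \eqref{ev} give
$C^{-1}\le a\le C$ and $\|a_x\|\le C\|(v_x,\theta_x)\|\le C$. For $k=1$, the
right-hand side of \eqref{id3} equals $-\int(a_xh_x+G)h_{xx}$. By \eqref{sob},
it is at most $C\|h_x\|^{1/2}\|h_{xx}\|^{3/2}+\|G\|\|h_{xx}\|$. Young's
inequality, integration in time, \eqref{M} and \eqref{ev} yield
\begin{equation}\label{eh}
\frac{\|h_x(t)\|^2}{\varepsilon}+\int_0^t\|h_{xx}\|^2d\tau
\le CM^2+C\int_0^t\|G\|^2d\tau.
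\end{equation}
For $h=u$ we have $\|G\|\le C\|U_x\|$, so the right-hand side of \eqref{eh} is
at most $CM^2$. This shows that $\|u_x\|\le C$ and
$\int_0^t\|u_x\|_1^2d\tau\le CM^2$. For $h=\theta$ we then have
\[
\|G\|\le C\big(\|u_x\|_{L^\infty}+1\big)\|u_x\|\le C\|u_x\|_1,
\]
and the right-hand side of \eqref{eh} is again at most $CM^2$. Adding
\eqref{e0} and \eqref{ev} proves \eqref{e1}.\Endproof

The two quantities in \eqref{H} can now be estimated with an extra factor
$\delta$.

\begin{Corollary}\label{close}
There is a continuous function $K\ge1$ on $[0,\infty)$, determined by
$R,\mu,\kappa$ and the four constants of Theorem \ref{main}, such that \eqref{M}
and \eqref{H} imply
\begin{equation}\label{better}
\sup_{0\le t\le T}\|\theta(t)-1\|_1^2\le K(M)\,\delta M^2,\qquad
\int_0^T\!\!\int vf^2\,dt\le K(M)\,\delta M^4.
\end{equation}
\end{Corollary}

\Proof Write $f=(bu_x)_x$ with $b=(\mu(\theta)-\bar\mu)/v$. We have
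$|b|\le C|\theta-1|$ and $|b_x|\le C(|\theta_x|+|\theta-1||v_x|)$. Since
$\|v_x\|\le C$, \eqref{sob} gives $\|b\|_1\le C\|\theta-1\|_1$, and so
\[
\|f\|\le\|b\|_{L^\infty}\|u_{xx}\|+\|b_x\|\|u_x\|_{L^\infty}
\le C\|\theta-1\|_1\|u_x\|_1.
\]
Together with $v\le C$ and \eqref{e1}, this proves \eqref{better} with a
nondecreasing function $C(M)\ge1$ in place of $K(M)$. Take
$K(M)=\int_M^{M+1}C(y)\,dy$.\Endproof

It remains to show that the $H^3$ norm stays finite as long as the first order
quantities do. No smallness is involved here.

\begin{Lemma}[Persistence of regularity]\label{high}
Let a solution in $X(T)$ satisfy $\Lambda^{-1}\le v,\theta\le\Lambda$ and
$\|U(t)\|_1\le\Lambda$ on $[0,T]$, and put $D=\|(u_x,\theta_x)\|_1$. Then, with
$C$ depending only on $\Lambda,\gamma,R,\mu,\kappa$,
\[
\|U(t)\|_3^2\le C\big(1+\|U(0)\|_3^2\big)
\exp\left(C\int_0^t(1+D^2)\,d\tau\right),\qquad0\le t\le T.
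\]
\end{Lemma}

\Proof Let $c$ be any of the functions $\mu/v$, $\kappa/v$, $p$. By the chain
rule, $\|c_x\|\le C\|U_x\|\le C$ and
\[
|c_{xx}|+|c_{xxx}|\le
C\big(|U_{xx}|+|U_{xxx}|+|U_x|^2+|U_x||U_{xx}|+|U_x|^3\big).
\]
In each product we put one factor $U_x$ in $L^2$ and the rest in $L^\infty$,
using $\|U_x\|_{L^\infty}^2\le C\|U_{xx}\|$ for the cubic term. This gives
\begin{equation}\label{comp}
\|c_{xx}\|_{L^\infty}\le\|c_x\|_2\le C\|U\|_3.
\end{equation}
Therefore, in both cases of \eqref{par},
\begin{align*}
\|(ah_x)_{xxx}-ah_{xxxx}\|
&\le3\|a_x\|\|h_{xxx}\|_{L^\infty}+3\|a_{xx}\|_{L^\infty}\|h_{xx}\|
+\|a_{xxx}\|\|h_x\|_{L^\infty}\\
&\le C\|h_{xxx}\|^{1/2}\|h_{xxxx}\|^{1/2}+CD\|U\|_3.
\end{align*}
We also claim that $\|G_{xx}\|\le C(1+D)\|U\|_3$. For $G=-p_x$ this is contained
in \eqref{comp}. For the other source term, note that for $g\in H^2$
\[
\|(cg)_{xx}\|\le C\|g_{xx}\|+2\|c_x\|\|g_x\|_{L^\infty}
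+\|c_{xx}\|_{L^\infty}\|g\|\le C\big(\|g\|_2+\|U\|_3\|g\|\big).
\]
For $g=u_x$ we have $\|g\|\le C$ and $\|g\|_2\le\|U\|_3$. For $g=u_x^2$ we have
$\|g\|\le CD$ and
\[
\|g\|_2\le C\big(\|u_x\|_{L^\infty}\|u_x\|_2
+\|u_{xx}\|\|u_{xx}\|_{L^\infty}\big)\le CD\|U\|_3.
\]
The claim follows. Now \eqref{id3} with $k=3$ and Young's inequality give
\[
\frac{d}{dt}\|h_{xxx}\|^2+C^{-1}\|h_{xxxx}\|^2\le C(1+D^2)\|U\|_3^2,
\qquad h=u,\ \theta.
\]
Add the inequality $\frac{d}{dt}\|v_{xxx}\|^2\le2\|v_{xxx}\|\|u_{xxxx}\|$ and
absorb $u_{xxxx}$. Since $\|U\|_3^2\le C(1+\|U_{xxx}\|^2)$ by interpolation, we
arrive at
\[
\frac{d}{dt}\|U_{xxx}\|^2\le C(1+D^2)\big(1+\|U_{xxx}\|^2\big).
\]
Gronwall's inequality finishes the proof.\Endproof

\section{The proof of the main result}

We begin by choosing $\mathcal C$. Put
\[
L=\overline\Theta_0\left(\frac1R+\frac1{\underline V_0}\right)>1,\qquad
d=\min\left\{\frac14,\,1-\underline\Theta_0,\,\overline\Theta_0-1\right\},\qquad
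m(N)=\sqrt{N^2+L^2N},
\]
and define, with $K$ from Corollary \ref{close},
\[
\mathcal C(N)=d^{-2}K(m(N))\,m(N)^2.
\]
This function is continuous, vanishes at $0$, and satisfies $\mathcal C(N)\ge N$.

Assume the hypotheses of Theorem \ref{main}. If $N_0=0$, the solution is the
constant $(1,0,1)$. So let $N_0>0$ and set $M=m(N_0)$. Condition \eqref{hyp}
gives
\begin{equation}\label{small}
\delta N_0\le1,\qquad \delta M^2\le K(M)\,\delta M^2\le d^2.
\end{equation}
By \eqref{state},
\[
\ln\theta_0=\delta\left(\frac{s_0-\bar s}{R}-\ln v_0\right).
\]
Hence $\theta_0-1\in H^3$, and the pointwise bounds on $v_0,\theta_0$ give
\[
\|\theta_0-1\|_1\le\overline\Theta_0\|\ln\theta_0\|_1\le L\delta N_0.
\]
The square of the norm in \eqref{M} is therefore at most
$N_0^2+L^2\delta N_0^2\le M^2$, so \eqref{M} holds.

Let $[0,T^*)$ be the maximal interval of existence of the unique solution given
by Lemma \ref{local}. We claim that \eqref{H} holds for all $T<T^*$. The two
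left-hand sides in \eqref{H} are continuous and nondecreasing in $T$. At $T=0$
both inequalities are strict, because
$\|\theta_0-1\|_1\le\sqrt\delta M\le\frac14$. Whenever \eqref{H} holds,
\eqref{better} and \eqref{small} improve it to
\begin{equation}\label{final}
\sup_{0\le t\le T}\|\theta(t)-1\|_1\le d\le\frac14,\qquad
\int_0^T\!\!\int vf^2\,dt\le\frac{M^2}{16}.
\end{equation}
Thus equality is never reached in \eqref{H}, and the claim follows.

Consequently, \eqref{ev}, \eqref{e1} and \eqref{final} hold throughout
$[0,T^*)$. By \eqref{sob} and the choice of $d$, they imply \eqref{bounds} on
this interval. The constants $\underline V,\overline V$ depend on the data only
through $M=m(N_0)$ and the four fixed constants.

If $T^*$ were finite, these estimates and Lemma \ref{high} would bound
$\|U(t)\|_3$ on $[0,T^*)$. Lemma \ref{local}, applied at a time close enough to
$T^*$, would then continue the solution past $T^*$. Hence $T^*=\infty$.

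Finally, let $E(t)=\|U_x(t)\|^2$. By \eqref{e1}, $E\in L^1(0,\infty)$, and
\[
E'=2\int\big(v_xu_{xx}-u_tu_{xx}-\theta_t\theta_{xx}\big).
\]
For the fixed value of $\gamma$, \eqref{par} and the bounds on $a$ and $G$ in
the proof of Lemma \ref{first} give
\[
\|(u_t,\theta_t)\|\le C(1+\delta)\big(\|v_x\|+\|(u_x,\theta_x)\|_1\big).
\]
So \eqref{e1} also shows that $E'\in L^1(0,\infty)$, and therefore $E(t)\to0$ as
$t\to\infty$. Since $\|U(t)\|$ is bounded,
\[
\|U(t)\|_{L^\infty}^2\le\|U(t)\|\,\|U_x(t)\|\to0.
\]
This is \eqref{decay}, and Theorem \ref{main} is proved.\Endproof

\end{document}
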